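\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Rigidity for quasilinear Neumann problems]{Rigidity of stable solutions\\ of quasilinear Neumann problems:\\ a proof without level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dipierro, Pinamonti and Valdinoci proved that stable solutions of a possibly degenerate quasilinear Neumann problem are constant if the domain is bounded and convex, with positively curved boundary. We give a short proof of their theorem which needs only calculus and linear algebra.

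One integration by parts shows that stability forces the trace of a nonnegative matrix to equal its largest eigenvalue. Touching a nonconstant solution with a paraboloid produces a point at which the same matrix is invertible.

A variant of the argument needs no assumption on the operator at zero gradient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a diffusion equation has nonconstant stable equilibria depends on the shape of the domain. For semilinear equations with Neumann conditions, Casten and Holland~\cite{CH} and Matano~\cite{Mat} showed that a bounded convex domain carries none. Dipierro, Pinamonti and Valdinoci~\cite[Theorem~1.5]{DPV} reached the same conclusion for a large class of quasilinear operators, whose ellipticity may degenerate, when the boundary is positively curved. They deduced it from a geometric Poincar\'e inequality and a study of the level sets of the solution. The purpose of this note is to prove their theorem directly.
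\medskip

We keep the setting of~\cite{DPV}. Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain with outer unit normal~$\nu$, and consider
\begin{equation}\label{eq}
\left\{
\begin{array}{rl}
\dive\big(a(|\nabla u|)\nabla u\big)+f(u)=0&\mbox{in }\Omega,\\
a(|\nabla u|)\,\partial_\nu u=0&\mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $f\in C^1(\R)$, and $a\in C^{1,1}_{loc}((0,+\infty))$ satisfies
\begin{equation}\label{ell}
a(t)>0\quad\mbox{and}\quad a(t)+ta'(t)>0\qquad\mbox{for all }t>0.
\end{equation}
For $\xi\neq0$, the Jacobian matrix of $\xi\mapsto a(|\xi|)\xi$ is
$$
A(\xi):=a(|\xi|)\,I+\frac{a'(|\xi|)}{|\xi|}\,\xi\otimes\xi .
$$
It is symmetric and positive definite, since its eigenvalues are the two quantities in~\eqref{ell} at $t=|\xi|$.

\begin{defi}
A function $u\in C^1(\overline\Omega)$ is a weak solution of~\eqref{eq} if
\begin{equation}\label{weak}
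\int_\Omega a(|\nabla u|)\langle\nabla u,\nabla\varphi\rangle\,dx=\int_\Omega f(u)\,\varphi\,dx
\end{equation}
for all $\varphi\in C^1(\overline\Omega)$, and at least one of the following holds:
\begin{itemize}
\item[(A1)] $\nabla u$ does not vanish in $\overline\Omega$;
\item[(A2)] $a$ is continuous on $[0,+\infty)$, and $t\mapsto ta(t)$ is of class $C^1$ there.
\end{itemize}
In case (A2) we set $A(0):=a(0)I$.
\end{defi}

\begin{defi}
A weak solution $u$ is stable if, for all $\varphi\in C^1(\overline\Omega)$,
\begin{equation}\label{stab}
\int_\Omega f'(u)\,\varphi^2\,dx\le\int_\Omega\langle A(\nabla u)\nabla\varphi,\nabla\varphi\rangle\,dx .
\end{equation}
\end{defi}

The result to be proved is the following.

\begin{teo}[{\cite[Theorem~1.5]{DPV}}]\label{main}
Assume that $\Omega$ is convex and that all the principal curvatures of $\partial\Omega$ are positive. Then every stable weak solution $u\in C^2(\overline\Omega)$ of~\eqref{eq} is constant.
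\end{teo}

Our proof rests on the nonnegative symmetric matrix
$$
M:=D^2u\;A(\nabla u)\;D^2u .
$$
The equation bounds $\int_\Omega f'(u)|\nabla u|^2$ from below by the integral of the trace of~$M$. Stability bounds it from above by the integral of the largest eigenvalue of~$M$. Hence $M$ has rank at most one, and the boundary term dropped in the first bound vanishes, which makes $u$ constant on~$\partial\Omega$. But if $u$ is not constant in~$\Omega$, then $M$ is invertible at a point where a suitable paraboloid touches the graph of~$u$.
\medskip

Several ingredients come from earlier work. The way the curvature of $\partial\Omega$ enters is that of~\cite{CH,Mat}, and Lemma~\ref{lem} below is a form of the classical identities of Reilly~\cite{Rei} and Grisvard~\cite[Section~3.1]{Gri}. Testing stability with $|\nabla u|$ is an idea of Sternberg and Zumbrun~\cite{SZ1,SZ2}, adapted to quasilinear equations in~\cite{FSV}. It is also the starting point of~\cite{DPV}, where, following~\cite{DSV}, the solution is likewise first shown to be constant on~$\partial\Omega$. Touching a graph with a paraboloid is a standard device in maximum principles.

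The simplification comes from observing that the rank of $M$ is the only interior information needed, and that it is needed at just one point. This removes the weighted Poincar\'e inequality, Stampacchia's theorem on the critical set, the identities involving the curvatures of the level sets, the lemma on the flatness of these sets, and the propagation of the boundary value along them, all of which are used in~\cite{DPV}. Nor do we need the simplicity of the first eigenvalue or the strong maximum principle, which conclude the classical semilinear proof but can fail for degenerate operators.

For later developments in other directions, we refer to~\cite{CCR}, where a monotonicity condition on the nonlinearity takes the place of stability, and to~\cite{Nor}, which treats semilinear equations in possibly nonconvex domains.
\medskip

Condition (A1) cannot actually occur in~\eqref{eq}, since a maximum point of $u$ in $\overline\Omega$ is critical, while (A2) excludes the $p$-Laplacian with $1<p<2$. A change of test function removes both conditions, as well as the second derivatives at critical points. We record this as a complement; it is not used for Theorem~\ref{main}.

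\begin{teo}\label{main2}
Let $\Omega$ be as in Theorem~\ref{main}. Let $u\in C^1(\overline\Omega)$ be of class $C^2$ in $U:=\{x\in\overline\Omega:\nabla u(x)\ne0\}$. If~\eqref{weak} and~\eqref{stab} hold for all $\varphi\in C^1(\overline\Omega)$ with support in~$U$, then $u$ is constant.
\end{teo}

The geometric hypotheses cannot simply be dropped. To see this, we use a profile of a well-known kind, which joins two equilibria over a finite length (compare~\cite[Proposition~2.5]{FPS}). Take $a(t):=t$ and $f(s):=\frac83s(1-s^2)$. The solution of $q'=(1-q^2)^{2/3}$ with $q(0)=0$ reaches $\pm1$ at finite points~$\pm L$, where $q''=-\frac43q(1-q^2)^{1/3}$ vanishes. Extended by~$\pm1$, it is a $C^2$ solution of $((q')^2)'+f(q)=0$ in~$\R$. Moreover, in $(-L,L)$,
\begin{equation}\label{ex}
2q'(\varphi')^2-f'(q)\varphi^2=2q'\Big(\varphi'-\frac{q''}{q'}\varphi\Big)^2+(2q''\varphi^2)' .
\end{equation}
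This has two consequences.
\begin{itemize}
\item Integrating~\eqref{ex} shows that $q$ is a nonconstant stable solution in $(-L,L)$. So the assumption $n\ge2$, implicit in the curvature hypothesis of~\cite{DPV}, is necessary.
\item Let $\Omega$ be a smooth bounded convex domain whose part in $\{|x_1|\le L\}$ is a cylinder parallel to the $x_1$-axis. Then $q(x_1)$ solves~\eqref{eq}, and it is stable by~\eqref{ex} and because $f'(\pm1)<0$. So convexity alone does not suffice for degenerate operators.
\end{itemize}

Section~\ref{sec:id} contains the integration by parts, and Section~\ref{sec:main} the rest of the proof of Theorem~\ref{main}. The changes needed for Theorem~\ref{main2} are in Section~\ref{sec:sing}.

\section{An integral identity}\label{sec:id}

We abbreviate $a:=a(|\nabla u|)$, $A:=A(\nabla u)$, $H:=D^2u$ and $W:=a\nabla u$, so that $M=HAH$. The Jacobian matrix of a vector field is $DX:=(\partial_jX_i)_{ij}$. For $\xi,\eta$ tangent to $\partial\Omega$, we write $\II(\xi,\eta):=\langle\partial_\xi\nu,\eta\rangle$ for the second fundamental form, whose eigenvalues are the principal curvatures.

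\begin{lem}\label{lem}
Let $u\in C^2(\overline\Omega)$ be a weak solution of~\eqref{eq}. Then $\partial_\nu u=0$ on $\partial\Omega$, and every $X\in C^1(\overline\Omega,\R^n)$ tangent to $\partial\Omega$ satisfies
\begin{equation}\label{id}
\int_\Omega f'(u)\langle\nabla u,X\rangle\,dx=\int_\Omega\tr(DX\,AH)\,dx+\int_{\partial\Omega}a\,\II(\nabla u,X)\,d\sigma .
\end{equation}
\end{lem}

\begin{proof}
Under (A2), the derivative of $ta(t)$ at $0$ is $a(0)$, so $ta'(t)=(ta(t))'-a(t)\to0$ as $t\to0$. Thus $A(\xi)\to A(0)$ as $\xi\to0$, and $\xi\mapsto a(|\xi|)\xi$ is $C^1$ in all of~$\R^n$. Hence, under either (A1) or (A2), we have $W\in C^1(\overline\Omega,\R^n)$ and $DW=AH$. By~\eqref{weak} and the divergence theorem, \eqref{eq} then holds pointwise. Since $a>0$ wherever $\nabla u\neq0$, we get $\partial_\nu u=0$.

For $Y\in C^\infty(\overline\Omega,\R^n)$, take $\varphi:=\dive Y$ in~\eqref{weak} and integrate by parts in~$x_i$:
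\begin{align*}
\int_\Omega f(u)\dive Y\,dx&=\sum_{i,j}\int_\Omega W_j\,\partial_i\partial_jY_i\,dx\\
&=\int_{\partial\Omega}\langle DY\,W,\nu\rangle\,d\sigma-\int_\Omega\tr(DY\,AH)\,dx .
\end{align*}
The first and last expressions contain only first derivatives of~$Y$. By approximation in $C^1(\overline\Omega,\R^n)$, they are therefore equal for $Y=X$ too. Since $\langle X,\nu\rangle=0$ on~$\partial\Omega$, the first one is then $-\int_\Omega f'(u)\langle\nabla u,X\rangle\,dx$. Differentiating $\langle X,\nu\rangle=0$ along the tangent vector $W$ gives $\langle DX\,W,\nu\rangle=-\II(W,X)$, and~\eqref{id} follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

With $X:=\nabla u$, formula~\eqref{id} reads
\begin{equation}\label{one}
\int_\Omega f'(u)|\nabla u|^2\,dx=\int_\Omega\tr M\,dx+\int_{\partial\Omega}a\,\II(\nabla u,\nabla u)\,d\sigma .
\end{equation}

Let $\mu(x)$ be the largest eigenvalue of $M(x)\ge0$. For $\eps>0$, the function $\varphi:=\sqrt{|\nabla u|^2+\eps}$ belongs to $C^1(\overline\Omega)$, and $\nabla\varphi=H\xi$ with $\xi:=\nabla u/\varphi$. As $|\xi|\le1$, we have $\langle A\nabla\varphi,\nabla\varphi\rangle=\langle M\xi,\xi\rangle\le\mu$. Using $\varphi$ in~\eqref{stab} and letting $\eps\to0$, we find
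\begin{equation}\label{two}
\int_\Omega f'(u)|\nabla u|^2\,dx\le\int_\Omega\mu\,dx .
\end{equation}
By~\eqref{one} and~\eqref{two},
$$
\int_\Omega(\tr M-\mu)\,dx+\int_{\partial\Omega}a\,\II(\nabla u,\nabla u)\,d\sigma\le0 .
$$
Both integrands are continuous and nonnegative, so both vanish identically. The first is the sum of the $n-1$ smallest eigenvalues of~$M$, and the second is positive wherever $\nabla u\ne0$. Therefore
\begin{equation}\label{rank}
\rank M\le1\ \mbox{ in }\Omega\qquad\mbox{and}\qquad\nabla u=0\ \mbox{ on }\partial\Omega .
\end{equation}

Since $\Omega$ is bounded and convex and $n\ge2$, its boundary is connected, so $u$ equals a constant $c$ on~$\partial\Omega$. Suppose that $u\not\equiv c$, and choose the sign so that $w:=\pm(u-c)$ is positive somewhere. Fix a point $y\notin\overline\Omega$. For small $\delta>0$, the maximum of $w(x)+\delta|x-y|^2$ over $\overline\Omega$ is attained at an interior point~$x_0$, because $w=0$ on~$\partial\Omega$. At this point
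$$
\nabla w(x_0)=-2\delta(x_0-y)\ne0\qquad\mbox{and}\qquad D^2w(x_0)\le-2\delta I .
$$
The first relation makes $A$ invertible at~$x_0$, and the second makes $H$ invertible there. Thus $M(x_0)$ has rank $n\ge2$, contrary to~\eqref{rank}. Hence $u\equiv c$.\qed

\section{Proof of Theorem~\ref{main2}}\label{sec:sing}

We truncate $|\nabla u|$ near the critical set, as is customary for singular operators (see for instance~\cite{SV}).

The field $W$ is $C^1$ in the relatively open set $U\subset\overline\Omega$, with $DW=AH$. So the proof of Lemma~\ref{lem} gives $\partial_\nu u=0$ on $U\cap\partial\Omega$, and it gives~\eqref{id} for tangent fields $X$ with support in~$U$. For the latter, multiply the approximating fields $Y$ by a fixed smooth cutoff which is supported in $U$ and equals $1$ on the support of~$X$.

Set $t:=|\nabla u|$ and, in $U$, $N:=\nabla u/t$ and $m:=\langle MN,N\rangle\in[0,\mu]$. Given $\eps>0$, pick $g\in C^1([0,+\infty))$ with $0\le g'\le1$, $g=0$ on $[0,\eps]$ and $g'=1$ on $[2\eps,+\infty)$. Then $0\le t-g(t)\le2\eps$. The function $\varphi:=g(t)$ and the tangent field $X:=g(t)N$, extended by zero, are $C^1$ and supported in~$U$. They satisfy
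$$
\nabla\varphi=g'(t)HN,\qquad DX=\Big(g'(t)\,N\otimes N+\frac{g(t)}t\,(I-N\otimes N)\Big)H .
$$
Hence~\eqref{id} and~\eqref{stab} become
\begin{align*}
\int_U f'(u)\,t\,g(t)\,dx&=\int_U\Big(g'(t)\,m+\frac{g(t)}t(\tr M-m)\Big)dx\\
&\qquad+\int_{U\cap\partial\Omega}\frac{g(t)}t\,a\,\II(\nabla u,\nabla u)\,d\sigma,\\
\int_U f'(u)\,g(t)^2\,dx&\le\int_U g'(t)^2\,m\,dx\le\int_U g'(t)\,m\,dx .
\end{align*}
Subtracting, and using $m\le\mu$, we obtain
$$
\int_U\frac{g(t)}t(\tr M-\mu)\,dx+\int_{U\cap\partial\Omega}\frac{g(t)}t\,a\,\II(\nabla u,\nabla u)\,d\sigma\le2\eps\int_\Omega|f'(u)|\,t\,dx .
$$
As $\eps\to0$, we have $g(t)/t\to1$ in~$U$. By Fatou's lemma and continuity, $\rank M\le1$ in $U\cap\Omega$, and $\nabla u=0$ on~$\partial\Omega$. The last paragraph of Section~\ref{sec:main} now applies unchanged, since it uses second derivatives only at the point~$x_0$, which lies in~$U$.\qed

\end{document}
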